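# The Dimension of the Moduli of Sasakian-Einstein Structures on $k\#(S^2\times S^3)$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that for $k\ge 9$ the largest complex dimension of a family of inequivalent Sasakian-Einstein structures on $k\#(S^2\times S^3)$ is exactly $k$. In particular, the optimal dimension on $9\#(S^2\times S^3)$ is nine. The upper bound covers irregular structures and quotient orbifolds with arbitrary branch divisor.

## Introduction

Boyer, Galicki and Nakamaye [BGN] found the first Einstein metrics on $9\#(S^2\times S^3)$, as an 8-dimensional complex family of non-regular Sasakian-Einstein structures. Kollár [Ko1] then constructed infinitely many $(k-1)$-dimensional families on $k\#(S^2\times S^3)$ for every $k\ge6$. Later Collins and Székelyhidi [CS] decided which links of $z_0z_1+z_2^P+z_3^Q$ are Sasakian-Einstein, and we shall see that some of these move in $k$-dimensional families. All of these results bound the moduli from below. On spheres of higher dimension there need be no bound from above, as Liu, Sano and Tasin showed [LST]. The purpose of this paper is to prove the sharp upper bound on the connected sums. Families are defined precisely in section 5.

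**Theorem A:** *The manifold $9\#(S^2\times S^3)$ admits infinitely many 9-dimensional complex families of inequivalent non-regular Sasakian-Einstein structures, whose metrics are inequivalent as Riemannian metrics. It admits no family of larger dimension.*

More generally, let $d(k)$ be the supremum of the dimensions of families of Sasakian-Einstein structures on $k\#(S^2\times S^3)$.

**Theorem B:** *For every $k\ge9$ we have $d(k)=k$. For $2\le k\le 8$ we have $k\le d(k)\le 9$.*

The lower bound is a short consequence of [CS] and a deformation theorem of van Coevering [vC]. The new content is the upper bound. In section 1, Riemann-Roch gives at most $k$ moduli unless the branch curves of the quotient orbifold meet each other many times. In sections 2 to 4 we show that in the remaining case K-stability allows at most nine moduli. We use adjoint linear systems and the valuative criterion of Fujita and Li [Fu, Li]. The closest precedent is Kollár's study of branch curves of positive genus [Ko2].

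Some restriction on $k$ is needed. The Sasakian-Einstein link $L(2,3,11,11)\cong S^5$ of [BMK] has eight effective parameters, those of eleven points on a line. We leave open the following

**Problem C:** *Determine $d(k)$ for $k\le8$.*

## 1. Log del Pezzo Orbifolds and Their Deformations

A quasi-regular positive Sasakian structure on $k\#(S^2\times S^3)$ is a Seifert bundle over an orbifold $\mathcal Z=(Z,\Delta)$, with $\Delta=\sum(1-\frac1{m_i})D_i$. We recall the following from [Ko2]. The surface $Z$ is rational and $-(K_Z+\Delta)$ is ample. The local groups are cyclic, and the *branch curves* $D_i$ are locally images of coordinate axes. Branch curves that meet have coprime multiplicities. The second homology of the total space is $\mathbb Z^{\rho(Z)-1}\oplus\bigoplus_i(\mathbb Z/m_i)^{2g(D_i)}$. Hence $\rho(Z)=k+1$ and the $D_i$ are smooth and rational. Throughout we assume $k\ge2$.

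Let $\pi:Y\to Z$ be the minimal resolution, and put $K=K_Y$. The word *exceptional*, unqualified, refers to $\pi$. The exceptional curves and the branch curves form a simple normal crossing divisor $D$. Write
$$K+\Delta_Y=\pi^*(K_Z+\Delta)=-L.$$
Let $c(C)$ be the coefficient of a curve $C$ in $\Delta_Y$, and put $a(C)=1-c(C)$ and $a_i=1/m_i$. The class $L$ is semiample and big, and vanishes only on exceptional curves. These form chains. If $C$ is exceptional, with $C^2=-b$ and neighbors $C',C''$ in $D$, then
$$b\,a(C)=a(C')+a(C''),\tag{1.1}$$
where a missing neighbor counts as 1. So $a$ is convex along each chain.

A chain meeting two, one or no branch curves is called a *bridge*, a *twig* or a *rod*. An intersection point of two branch curves on $Y$ also counts as a bridge, called *direct*. Let $n$ be the number of branch curves, $e$ the number of bridges, and $s$ the number of rods that are not Du Val. The *branch graph* has the branch curves as vertices and the bridges as edges.

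Call $C$ *heavy* if $c(C)\ge\frac12$ and *light* if $0<c(C)<\frac12$. By convexity, all curves of bridges are heavy. In a twig, a curve with $b\ge3$ is heavy, and every curve beyond a light curve is light.

We shall use the following standard facts.

**(1.2)** The cones of curves of $Y$ and $Z$ are generated by finitely many negative curves. A negative curve $C\not\subset D$ on $Y$ is a $(-1)$-curve with $\Delta_Y\cdot C<1$.

**(1.3)** For $V\subset D$, let $Z_V$ be obtained from $Y$ by contracting all exceptional curves other than $V$. On $Z$ or $Z_V$, adjunction gives $0<L\cdot D_i=2-\deg\mathrm{Diff}+a_iD_i^2$. Each bridge or singular point on $D_i$ contributes at least $\frac12$ to the different, so a negative $D_i$ has at most three of them. On $Z$, a bridge to $D_j$ at a singular point of order $N\ge1$ contributes $1-a_j/N$.

**(1.4)** Let $Y\to\mathbb P^1$ be a conic bundle with fiber class $F$, and let $\Psi\ge\Delta_Y$ be a $\mathbb Q$-divisor. The *$\Psi$-cost* of a fiber is 1 minus its log canonical threshold for $(Y,\Psi)$. Suppose the horizontal coefficients of $\Psi$ are at most 1 and $K+\Psi\equiv-\epsilon F$. Then the $\Psi$-costs add up to at most $2-\epsilon$, by the canonical bundle formula [PS, Theorem 8.1].

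Costs increase with $\Psi$, and *cost* will mean $\Delta_Y$-cost. As $L$ is semiample and big, the costs add up to less than 2. A fiber containing $C$ with multiplicity $m$ costs at least $1-a(C)/m$. A fiber through an intersection point of horizontal curves $C,C'$ costs at least $c(C)+c(C')-1$.

Now put $\mu=h^1(T_{\mathcal Z})-h^0(T_{\mathcal Z})$.

**Proposition 1.5:** *We have*
$$\mu=2\rho(Y)-10+\sum_{C\subset D}(-K\cdot C-1)=k+2+e-2n-s-h^0(-K_{\mathcal Z}).$$
*Moreover, $\mu\le k$ unless $n\ge2$ and $e\ge 2n-1+s$.*

**Proof:** Serre duality and Akizuki-Nakano vanishing give $h^2(T_{\mathcal Z})=0$. Since $\pi$ is locally toric, $R\pi_*T_Y(-\log D)=T_Z(-\log\sum D_i)$, and this is the direct image of $T_{\mathcal Z}$. The first formula follows from $\chi(T_Y)=10-2\rho(Y)$ and the normal bundle sequence.

Let $D'$ be $D$ without its Du Val rods, and let $P=K+D'$. Then $p_a(D')=1+e-n-s$, and Riemann-Roch gives $\chi(-P)=10-\rho(Y)+K\cdot D'+p_a(D')$. Hence
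$$\mu=k+2+e-2n-s-\chi(-P).$$
The divisor $-P$ is $\pi$-nef, so it has no higher direct images. Its direct image is $\mathcal O_Z(-K_Z-\sum D_i)$. Indeed, a local section of this sheaf defines a boundary whose crepant pull-back is integral and at least $\Delta_Y$, hence at least $D'$. Kodaira vanishing on $\mathcal Z$ now gives $\chi(-P)=h^0(-K_{\mathcal Z})$.

The last assertion follows at once unless $n=0$ and $s\le1$. If $s=0$, then $\chi(-P)=1+L^2\ge2$. If $s=1$ and the rod has ends $C,C'$, then $\chi(-P)=2+P^2=2+L^2-a(C)-a(C')>0$. ∎

The exception does occur. On $\mathbb P^1\times\mathbb P^1$, give multiplicity 2 to a smooth curve of type $(1,3)$, and a large odd multiplicity to a ruling that meets it in three points. Blowing up $k-1$ general points of that ruling gives a log del Pezzo orbifold with $\mu=k+1$. So the Einstein condition must enter.

## 2. Consequences of K-stability

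This section and the next two prove

**Theorem 2.1:** *Suppose $\mathcal Z$ is Kähler-Einstein with finite automorphism group, $n\ge2$ and $e\ge2n-1+s$. Then $\mu\le9$.*

For a curve $V\subset Y$, let $\tau(V)$ be the largest $t$ for which $L-tV$ is pseudoeffective. Our hypothesis implies K-stability [Ber], and hence [Fu, Li, LXZ]
$$S(V):=\frac1{L^2}\int_0^{\tau(V)}\mathrm{vol}(L-tV)\,dt<a(V).$$

Choose a minimal nonempty set of vertices of the branch graph, say $n_0$ of them, spanning $e_0\ge2n_0-1$ edges. By minimality this subgraph is connected and has all valences $v_i\ge3$. Let $\Gamma\subset D$ be the union of its branch curves and bridges. Every component of $\Gamma$ is heavy, and
$$h^0(K+\Gamma)=g:=e_0-n_0+1\ge n_0\ge2.$$
A curve on which $K+\Gamma$ is negative is a $(-1)$-curve disjoint from $\Gamma$. Contracting such curves in turn gives $K+\Gamma=M+R$. Here $M$ is nef, and $R$ is effective, disjoint from $\Gamma$, and has $M\cdot R=0$. Thus $M\cdot D_i=v_i-2$ for $D_i\subset\Gamma$, and $M$ vanishes on the bridges of $\Gamma$.

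A component $H$ of $D-\Gamma$ with $M\cdot H>0$ will be called *outer*. Let $h$ be the number of outer curves.

**Lemma 2.2:**

(a) *Every negative curve $C\not\subset D$ has $M\cdot C=0$.*

(b) *Every outer curve $H$ has $c(H)\ge\frac14$. If $H$ is light, then $M\cdot H=1$, $H$ meets no heavy curve outside $\Gamma$, and one of the following holds: $H^2=-2$ and $H$ is the first curve of a twig on $\Gamma$; or $H^2=-3$, $c(H)\ge\frac13$ and $H$ lies in a rod.*

(c) *Either $M^2=g-2>0$, or $M\equiv(g-1)F$ for a conic bundle with $\Gamma\cdot F=2$.*

**Proof:** (a) By (1.2), $\Gamma\cdot C\le1$, so $(K+\Gamma)\cdot C\le0$. Either $C\subset R$ or $R\cdot C\ge0$, and in both cases $M\cdot C=0$.

(b) Let $H$ be light, with $H^2=-b$. Then $b\,c(H)\ge b-2+\frac12\Gamma\cdot H$ by (1.1), so $b+\Gamma\cdot H\le3$. On the other hand $b-2+\Gamma\cdot H\ge M\cdot H\ge1$. So equality holds, and the rest follows from (1.1).

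(c) We have $-K\cdot M=2g-2-M^2$, and $M$ is semiample. This settles the case $M^2=0$. If $M^2>0$, then $\chi(K+M)\ge0$ gives $M^2\ge g-2$. Also
$$0<L\cdot M=\sum_{D_i\subset\Gamma}a_i(v_i-2)-M^2-\sum_Hc(H)\,M\cdot H,\tag{2.3}$$
where the first sum is at most $g-1$. Hence $M^2=g-2$. ∎

Let $\mathcal C$ be the union of $D$ and all negative curves of $Y$. In each case we shall choose a birational morphism $\varphi:Y\to Y_0$ to a smooth surface, and factor it into blow-ups. Their centers, including infinitely near ones, are the *base points*.

For a base point $p$, let $\nu(p)$ be the multiplicity at $p$ of the image of $\mathcal C$. Let $E_p$ and $G_p$ be the total and strict transforms on $Y$ of the curve created at $p$, and put $w_p=L\cdot E_p$. In our applications all $w_p\le\frac23$. This forces $\nu(p)\ge1$, since $\nu(p)=0$ would give $w_p\ge1$.

Call $p$ *free* if $\nu(p)=1$. Let $\iota$ be the number of free points, and put $\gamma=\sum_p\max(\nu(p)-2,0)$. The first formula of Proposition 1.5 is unchanged on adding $(-1)$-curves to $D$, and changes by $2-\nu(p)$ under a blow-up. Therefore
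$$\mu=\mu_0+\iota-\gamma,\qquad \mu_0=2\rho(Y_0)-10+\sum_{C\subset\varphi_*\mathcal C}(-K_{Y_0}\cdot C-1).\tag{2.4}$$

The curve $V_p\subset\mathcal C$ through a free point $p$ is its *carrier*. Within $\mathcal C$, the class $E_p$ has degree 1 on $V_p$, degree $-1$ on $G_p$, and degree 0 elsewhere. So $w_p=a(V_p)+1-a(G_p)\ge a(V_p)$, and in particular $V_p\subset D$.

A *representative* is an effective $\mathbb Q$-divisor $\Theta=\sum\theta(C)C\equiv L$ supported on $\mathcal C$. These exist by (1.2), and they satisfy
$$\theta(V_p)=w_p+\theta(G_p).\tag{2.5}$$
Thus *every carrier has coefficient at least 1 in $\Delta_Y+\Theta$*. Pulling back a representative from $Z$ shows that a branch curve which is a carrier is negative on $Z$.

**Lemma 2.6:** *Let $L-tV=P_t+N_t$ be the Zariski decomposition, and $\tau=\tau(V)$. Then $\tau\le3S(V)$. Suppose $w<\tau$, and that $l$ of the divisors $E_p$, each with $w_p=w$, are supported in $N_t$ for $w<t<\tau$. Then*
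$$3S(V)L^2\ge\tau L^2+l\,w^2(\tau-w).$$

**Proof:** Let $L_t$ and $V_t$ be the projections of $L$ and $V$ orthogonal to the components of $N_t$. They are piecewise constant in $t$, and $P_t=L_t-tV_t$. Differentiation gives
$$\tfrac{d}{dt}\big(t(P_t^2+P_t\cdot L)\big)=3P_t^2-L_t^2 .$$
Hence $3S(V)L^2\ge\int_0^\tau L_t^2\,dt$. Now $L_t^2\ge L^2$ always, and $L_t^2\ge L^2+lw^2$ for $t>w$. ∎

**Proposition 2.7:** *Suppose all $w_p\le\frac23$ and $\iota>0$. Then no free point lies above another. Moreover, there are a carrier $V$ and a nef and big class $B$, pulled back from $Z_V$, with the following properties: $B\cdot V>0$; exactly $\rho(Y)-1$ curves have $B$-degree zero; and $B\cdot E_p=0$ for at most three free points $p$.*

**Proof:** Let $p$ be a free point with no free point above it, and put $V=V_p$, $w=w_p$, $\tau=\tau(V)$. The support of $E_p$ is a chain running from $V$ to $G_p$. For any nef $B$, the class $B-(B\cdot V)E_p$ is nonnegative on $\mathcal C$, hence nef. Therefore
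$$B^2\ge\kappa(B\cdot V)^2\quad\text{for all nef }B,$$
with $\kappa=1$. Let $\kappa\geq 1$ be any constant with this property.

Since $L$ is big, some representative has $\theta(G_p)>0$, so $\tau>w$ by (2.5). For $t>w$ we have $(L-tV)\cdot E_p<0$, so $N_t$ contains $G_p$. Every connected component of $N_t$ meets $V$, because $L$ is nef. Hence $N_t$ contains the whole chain.

Choose an extremal nef class $B$ on $Z_V$ with $B\cdot(L-\tau V)=0$. Then $B\cdot E_p=0$ and $B\cdot V>0$, so $B^2>0$. Being extremal and big, $B$ vanishes on exactly $\rho(Y)-1$ curves. Let $W=\sum w_q^2$, summed over the free $q$ with $B\cdot E_q=0$. The Hodge index theorem, applied to $L+\sum w_qE_q$, gives
$$L^2+W\le(L\cdot B)^2/B^2\le\tau^2/\kappa.$$
Measure $L$ and $\tau$ in units of $w$. Lemma 2.6 and $S(V)<a(V)\le w$ give $(3-\tau)L^2>\tau-1$. Thus $1<\tau<3$ and
$$1\le W<\frac{\tau^2}{\kappa}-\frac{\tau-1}{3-\tau}.\tag{2.8}$$
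In particular $2\kappa<\tau^2(3-\tau)\le4$, so $\kappa<2$.

Suppose now that $p$ lies above a free point, and let $q$ be the nearest one.

If $V=G_q$, then (2.5), used twice, gives $\theta(V_q)\ge1+a(V_q)$. Since $\tau(V_q)<3a(V_q)$, we get $a(V_q)>\frac12$. But $w_q\ge w_p\ge a(G_q)$, so $2w_q\ge1+a(V_q)>\frac32$, contrary to hypothesis.

If $V\ne G_q$, undo all blow-ups at or above the free points above $q$. What remains over $q$ is a toric chain. In it $V_q$, $G_q$ and $V$ have rays $(1,0)$, $(1,1)$ and $(\alpha,\beta)$, with $\alpha>\beta\ge1$. Let
$$T=\sum_C\det\big((\alpha,\beta),u_C\big)\,C,$$
summed over the curves $C$ of the chain beyond $V$, where $u_C$ is the ray of $C$. Pull $T$ back to $Y$. It is effective, has degree 1 on $V$, degree $-\alpha$ on $G_q$ and degree 0 on the rest of $\mathcal C$, and $T^2=-\alpha(\alpha-\beta)\le-2$. So $B-(B\cdot V)T$ is nef for every nef $B$. We may then take $\kappa=2$, a contradiction.

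Finally, choose the free point $p$ with $w_p$ minimal. For $\kappa=1$ the right side of (2.8) is less than 4, because $\tau^3-3\tau^2-3\tau+11>0$ on $[1,3]$. So at most three points contribute to $W$. ∎

## 3. The Case $M^2>0$

Here $g\ge3$ and $(K+M)\cdot M=-2$. We continue contracting $(-1)$-curves of $M$-degree zero, and let $\varphi:Y\to Y_0$ be the result. The classical adjunction argument applies, since $K+M$ is not nef. If $g=3$, then $Y_0=\mathbb P^2$ and $M$ is a line. If $g\ge4$, then either $Y_0=\mathbb P^2$ and $M$ is a conic, or $Y_0$ is a Hirzebruch surface whose fibers have $M$-degree one. In the last case the negative section $\sigma$ may have $M$-degree zero. Put $\varepsilon=1$ if it does, and $\varepsilon=0$ in all other cases.

Equation (2.3) becomes
$$\sum_{D_i\subset\Gamma}(\tfrac12-a_i)(v_i-2)+\sum_Hc(H)\,M\cdot H=1-L\cdot M<1.\tag{3.1}$$
With Lemma 2.2(b), this shows that every outer curve has $M\cdot H=1$.

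Put $x=g-n_0\ge0$. Let $n_2$ be the number of branch curves of $\Gamma$ of multiplicity 2, and $n_3$ the number of valence 3. Let $u=\sum(v_i-2)$, summed over those with $m_i\ge3$. Every edge has an end with $m_i\ge3$, and if $n_2=0$ both ends do. Counting ends and using (3.1) gives
$$u\ge x-1+2n_2,\qquad u\ge x+1,\qquad u+\tfrac32h<6.\tag{3.2}$$
Also $u\ge2$. Indeed, $x\ge1$ if $n_0=2$, while if $n_0\ge3$ either $n_2\ge2$ or two curves contribute to $u$. Hence $h\le2$ and $L\cdot M\le\frac23$. Since $M-E_p$ is effective, all $w_p\le\frac23$.

By Lemma 2.2(a), the curves of $\mathcal C$ not contracted by $\varphi$ are the branch curves of $\Gamma$, the outer curves, and $\sigma$ if $\varepsilon=1$. Write $H_0=\varphi(H)$ and $\rho_0=\rho(Y_0)$. As $-K_{Y_0}\cdot\varphi_*\Gamma=10-\rho_0+g$, we obtain
$$\mu_0\le\rho_0+x-\varepsilon+\sum_H(H_0^2+1).$$

Suppose $\iota>0$, and take $V$ and $B$ from Proposition 2.7. If $z$ of the uncontracted curves have $B$-degree zero, then exactly $z+1-\rho_0$ of the contracted curves have positive $B$-degree. The free $E_p$ are disjoint and do not contain $V$, and all but at most three contain such a curve. By (1.3), a branch curve of $\Gamma$ that has $B$-degree zero or equals $V$ has valence 3. Whether or not $V$ is contracted, it follows that
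$$\iota\le3+h+n_3+\varepsilon-\rho_0.$$
This also holds when $\iota=0$. Hence
$$\mu\le3+x+n_3+\sum_H(H_0^2+2)-\gamma.\tag{3.3}$$

**The case $g\ge4$.** Curves of $M$-degree one on $Y_0$ have nonpositive square, so $\mu\le3+x+n_3+2h$. If $n_3=0$, then (3.2) gives $x+2h\le5$.

If $n_3>0$, deleting a vertex of valence 3 and using minimality gives $x=0$. So $n_0=g\ge4$. Then $u\ge3$, since $u\le2$ would give $n_2\le1$ and $n_0\le3$. Hence $h\le1$. It remains to see that $n_3\le4$, which is clear if $g=4$. If $g\ge5$, the curves of $M$-degree one on $Y_0$ are fibers and at most one section, and by (1.4) at most three fibers are heavy. Thus $\mu\le9$.

**The case $g=3$.** Now $\varphi_*\Gamma$ is a nodal quartic. It consists of two conics, with $x=1$ and $n_3=0$, or of a conic and two lines, with $x=0$ and $n_3=2$. So $\mu\le5+3h-\gamma$, and we may assume $h=2$ and $\gamma\le1$.

Let $\Theta$ be a representative. Its image in $\mathbb P^2$ has degree $L\cdot M$. By (3.1) and coprimality there are just two possibilities, with the following upper bounds.

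| Multiplicities | $L\cdot M$ | Coefficients of $\Delta_Y+\Theta$ on $\varphi_*\Gamma$ | Coefficients on outer curves |
|---|---|---|---|
| conics $2,3$ | $1/6$ | $3/4$ | $5/12$ |
| conic $2$, lines $3,5$ | $1/30$ | $5/6$ | $17/60$ |

Since $K+\Delta_Y+\Theta\equiv0$, the coefficient of $G_p$ is the sum of the coefficients through $p$, minus 1. So blow-ups with $\nu\le2$ do not raise the largest coefficient. There is at most one other blow-up. It has $\nu=3$, and one of its three curves is outer because $\varphi_*\Gamma$ is nodal. Since $\frac5{12}+2\cdot\frac34<2$ and $\frac{17}{60}+2\cdot\frac56<2$, all coefficients on $Y$ are less than 1. Thus there is no carrier, and $\mu\le\mu_0\le6$.

## 4. The Case of a Conic Bundle

Now $M\equiv(g-1)F$. The branch curves of $\Gamma$ are horizontal, so there are just two of them. They are sections $D_1,D_2$, with $m_1<m_2$. Their bridges lie in distinct fibers, each costing at least $\frac16$. The outer curves are the other horizontal components of $D$, and by Lemma 2.2(a) every horizontal negative curve lies in $D$. We have
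$$0<L\cdot F=a_1+a_2-\sum_Hc(H)\,H\cdot F,\qquad a_1+a_2\le\tfrac56.$$
With Lemma 2.2(b), it follows that the outer curves are sections, that $h\le3$, and that at most one of them is heavy.

**Lemma 4.1:** *We have $h\ge1$.*

**Proof:** Otherwise the conic bundle descends to $Z$. By (1.3), $D_1$ is not negative on $Z$, so $D_2$ is the only horizontal negative curve there. For every nef $B$ on $Z$, the class $B-(B\cdot D_2)F$ is then nef, so $B^2\ge2(B\cdot D_2)(B\cdot F)$.

Apply this to the positive part of $L-tD_2$ on $Z$. Its degree on $F$ is $\ell-t$, where $\ell=a_1+a_2$. So the function $\mathrm{vol}(t)=\mathrm{vol}(L-tD_2)$ satisfies $\mathrm{vol}\ge-(\ell-t)\mathrm{vol}'$. Hence $\mathrm{vol}(t)\ge L^2(1-t/\ell)$ and $S(D_2)\ge\ell/2>a_2$, a contradiction. ∎

Given an outer curve $H$, let $\varphi$ contract all components of each fiber except the one meeting $H$, which we denote $F^\circ$. No base point lies on $H$, and $w_p\le L\cdot F\le\frac7{12}$. Every base point lies on a vertical curve of $\mathcal C$, so carriers are vertical. Let $r$ be the number of fibers contained in $\mathcal C$, and $f$ the number containing a free point.

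Suppose $\iota>0$. Take $B$ from Proposition 2.7, and let $z$ be the number of horizontal curves of $B$-degree zero. If the fiber over $t$ has $s_t\ge1$ components of positive $B$-degree, then $\sum(s_t-1)=z-1$. One of these components is $V$, and all but at most three of the free $E_p$ contain another. Therefore
$$\iota\le z+f+1.\tag{4.2}$$

If $L\cdot F\le a_2$, we can say more. Choose an effective $\Theta\equiv L-\epsilon F$ supported on $\mathcal C$, with $\epsilon>0$. Then (2.5) still holds, and (1.4) applies to $\Delta_Y+\Theta$. For this divisor a fiber with a carrier has cost at least 1. Thus:

**(4.3)** *If $L\cdot F\le a_2$ and $\iota>0$, then $f=1$, and the other fibers have total cost less than 1.*

**Case 1: $h=1$ and $H$ is heavy.** On $Y_0$, the squares of the three sections $D_1,D_2,H$ add up to the sum of their pairwise intersection numbers. A base point on two of them has $\nu\ge3$. So (2.4) gives
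$$\mu\le-3+r+r'+\iota,$$
where $r'$ counts the intersection points of the three sections on $Y$. By (1.2), these points lie on distinct fibers outside $\mathcal C$. Each such fiber costs at least $\frac16$ by coprimality, with at most one exception, which occurs when $H$ is exceptional and meets $D_1\cup D_2$.

Each of the $r$ fibers in $\mathcal C$ costs at least $\frac14$. This is clear if it contains a branch curve or a multiple component. If one of the three sections meets an exceptional component $C$, then $a(C)\le\frac34$ by (1.1). Otherwise the fiber is reduced and the sections meet three distinct $(-1)$-curves, by (1.2). Its dual graph then has a vertex with at least three neighbors. That curve has square at most $-3$, so $a\le\frac23$.

Hence $r+r'\le12$, which suffices if $\iota=0$. If $\iota>0$, then (4.3) gives $r+r'\le7$, and (4.2) gives $\iota\le5$. In both cases $\mu\le9$.

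In the remaining cases some outer curve is light, so $g=2$ and $\Gamma$ has three bridges.

**Lemma 4.4:** *Some light outer curve has square $-2$. If all outer curves are light, then $n=2$ and $s=0$.*

**Proof:** Define $\varphi$ using a light outer curve $H$, with $H^2=-b$. It meets $D_1\cup D_2$ in $3-b$ points, so $D_1$ and $D_2$ have intersection number 3 on $Y_0$. As $F^\circ$ is never heavy, any chain of heavy vertical curves joining $D_1$ to $D_2$ is contracted to an intersection point. So the three bridges account for all intersections, and there is no other such chain.

If all outer curves are light, then all other branch curves and bridges are vertical. Since fibers are trees, $e\le3+(n-2)$. Together with $e\ge2n-1+s$, this gives $n=2$ and $s=0$, so no light curve lies in a rod. If instead some outer curve is heavy, then $c(H)<\frac13$. Now apply Lemma 2.2(b). ∎

Fix such a curve $H$, so that $Y_0=\mathbb F_2$. Write $\{D_1,D_2\}=\{D_+,D_-\}$, where $H$ meets $D_+$. The next curve of the twig of $H$, if there is one, is a light $(-2)$-curve disjoint from $\Gamma$, and so is any later one. None of these is outer. Hence the other outer curves are disjoint from $H$, and no smooth fiber lies in $D$.

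On $Y_0$, the curve $D_+$ has square 4, while $D_-$ and the other outer curves have square 2. Thus
$$\mu_0=3h-2+r.$$
The curve $D_+$ has three bridges and a twig, so $z\le h+1$ by (1.3).

**Case 2: $h\ge2$.** Here $L\cdot F\le a_2$, so $\iota\le h+3$ by (4.2) and (4.3). It suffices to prove that $\gamma\ge r$ when $h=2$, and $\gamma\ge r+4$ when $h=3$.

Let $h=2$, and let $H'$ be the other outer curve. In a singular fiber, $F^\circ$ is either a $(-1)$-curve outside $D$ or a $(-2)$-curve in the twig of $H$. In the first case it carries one base point, and by (1.2) it meets at most one of $D_1,D_2,H'$. In the second case it carries at most two base points and meets none of these curves. Either way some base point lies on two of them. So $\gamma\ge r$.

Let $h=3$, with outer curves $H,H',H''$. Each has $c<\frac13$, so each is an entire twig on $D_1$, and $m_1=2$. In a singular fiber $F^\circ$ is therefore a $(-1)$-curve. By (1.2), the base point on it lies either on $D_1\cap D_2$, or on $H'\cap H''$ and exactly one $D_i$. Let $r_i$ be the number of fibers of the latter kind.

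On $Y_0$, each of $H',H''$ meets $D_1$ three times and $D_2$ twice. On $Y$ it meets $D_1$ once and misses $D_2$. So it contains two base points on $D_1$ and two on $D_2$. Hence $H'$ contains at least $2+r_1$ base points on $D_1\cup D_2$, and $H''$ contains at least $2+r_2$.

A base point adds at least 1 to $\gamma$ for each of the sets $D_1\cap D_2$, $H'\cap(D_1\cup D_2)$ and $H''\cap(D_1\cup D_2)$ that contains it. Therefore
$$\gamma\ge(r-r_1-r_2)+(2+r_1)+(2+r_2)=r+4.$$

**Case 3: $h=1$ and $H$ is light.** Now $n=2$ and $s=0$. By (1.2), direct bridges lie on smooth fibers. A singular fiber containing a bridge has a base point on $D_1\cap D_2$, so it contributes to $\gamma$. Let $j$ be the number of the other singular fibers. Then
$$\mu\le1+j+\iota,\qquad\iota\le f+3.$$
If $r\le2$ or $j=0$, this gives $\mu\le8$. So assume $r\ge3$ and $j\ge1$.

Any three base points on $Y_0$ in different fibers lie on a member of $|H+2F|$. This member is irreducible, since the reducible ones consist of $H$ and two fibers. Its strict transform is a horizontal negative curve disjoint from $H$, so it is $D_-$. Thus all base points on $Y_0$ lie on $D_-$.

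It follows that in each of the $j$ fibers $F^\circ$ meets both $H$ and $D_+$. It cannot belong to the twig of $H$, so it is a $(-1)$-curve outside $D$. Since $c(H)\ge c(D_+)/2$, fact (1.2) forces $D_+$ to have multiplicity 2. So $D_+=D_1$ and $D_-=D_2$.

*Suppose $D_2^2\ge0$ on $Z$.* Let $j'$ of the $j$ fibers contain a twig on $D_2$. Each of these costs at least $c(D_2)/2\ge\frac13$. On $Y_0$ we have $D_2^2=2$. Each singular fiber lowers this number by at least 1, and contracting a chain raises it by less than 1. So $j-j'\le2$.

If $\iota=0$, then $\frac12+\frac{j'}3<2$, so $j\le6$ and $\mu\le7$. If $\iota>0$, pull back a representative $\Theta$ from $Z$ that is supported on negative curves. Its only horizontal component is $H$, so (1.4) applies to $\Delta_Y+\Theta$ with $\epsilon=0$. Fibers with carriers then cost at least 1, and the three bridge fibers cost at least $\frac16$. This gives $f=1$ and $j'\le2$. Hence $\mu\le1+4+4=9$.

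*Suppose $D_2^2<0$ on $Z$.* By (1.3), $D_2$ has no twig, and at least two bridges are direct. So the $j$ fibers contain no curve with $c>0$. A base point in one of them that is not on $D_2$ would have $w_p=1$, which is impossible. Hence all their base points lie on $D_2$, are not free, and have $w_p=a_2$. In particular $f\le1$ and $\iota\le4$. It remains to bound $j$, and we may assume $j\ge2$.

Let $E_1,\dots,E_l$ be the classes of these base points. Here $l\ge j$, and we let $E_1,E_2$ come from points of $Y_0$ in two different fibers. Put $\tau=\tau(D_2)$, and choose a nonzero nef class $B$ from $Z$ with $B\cdot(L-\tau D_2)=0$. The class $B'=B+\sum(B\cdot E_i)E_i$ is the pull-back of a push-forward of $B$, so it is nef. It is orthogonal to $H$ and to the $E_i$, and
$$L\cdot B'\le\max(\tau,a_2)\,D_2\cdot B'.$$
Put $y=\frac12D_2\cdot B'$. Since $H+2F-D_2$ is effective, $y\le B'\cdot F$. So $B'-y(E_1+E_2)$ is nonnegative on $\mathcal C$, hence nef, and $B'^2\ge2y^2$. The Hodge index theorem gives
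$$L^2+l\,a_2^2\le2\max(\tau,a_2)^2,$$
and in particular $\tau>a_2$.

In each of the $j$ fibers, the components other than $F^\circ$ form a chain of exceptional $(-2)$-curves followed by a $(-1)$-curve that meets $D_2$ and has $L$-degree $a_2$. For $t>a_2$ this chain lies in the negative part of $L-tD_2$. In units of $a_2$, Lemma 2.6 gives $(3-\tau)L^2>l(\tau-1)$. Combined with $L^2\le2\tau^2-l$, this yields $l<\tau^2(3-\tau)\le4$. So $j\le3$ and $\mu\le8$.

This completes the proof of Theorem 2.1. ∎

## 5. The Moduli of Sasakian-Einstein Structures

By a *$d$-dimensional family* of Sasakian-Einstein structures on a manifold we mean a holomorphic submersion onto a connected complex $d$-manifold with the following properties.

1. The fibers are the cones, without vertex, of Sasakian-Einstein structures on that manifold.
2. A compact torus $T$ acts holomorphically along the fibers, and its Lie algebra contains their Reeb fields.
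3. Each isomorphism class of structures occurs at most countably often.

This includes the families of [BGN] and [Ko1]. By volume minimization [MSY] the Reeb field is constant, and we take $T$ to be the closure of its flow. By uniqueness [NS], a cone together with its Reeb field determines the structure up to isomorphism.

**Proposition 5.1:** *For $k\ge2$, every family on $k\#(S^2\times S^3)$ has $d\le\max(k,9)$.*

**Proof:** If $T$ has rank three, the cones are toric and $d=0$. Otherwise divide by a rational Reeb field in the Lie algebra of $T$. This gives a family of orbifolds as in section 1. Each orbifold, with its residual torus action, determines the cone and its Reeb field up to countably many choices.

Suppose first that the general orbifold has no holomorphic vector fields. Then $T$ is a circle and the orbifolds are Kähler-Einstein. The Kodaira-Spencer map is injective at a general point, since otherwise the family would be trivial along a curve. So $d\le\mu$, and Proposition 1.5 and Theorem 2.1 apply.

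In the opposite case, the general orbifold has an effective $\mathbb C^*$-action. This comes from $T$ if $T$ has rank two, and from Matsushima's theorem otherwise. After shrinking the base, the action varies holomorphically.

Let $\delta\in\{0,1,2\}$ be the number of isolated points among its source and sink. Extracting these points gives a fibration over $\mathbb P^1$ by orbit closures. Call a fiber *special* if it is reducible, non-reduced, or a branch curve. Since $\rho(Z)=k+1$, at most $k-1+\delta$ fibers are reducible.

If $\delta=0$, at most three irreducible fibers are special, by (1.4). If $\delta>0$, at most two are. Indeed, they pass through an isolated source or sink. There the action and the cyclic local group diagonalize together, so only the two axes can be special.

In all, there are at most $k+3$ special fibers. Their positions in $\mathbb P^1$ determine the orbifold with its action up to countably many choices [OW]. Hence $d\le k$. ∎

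**Proposition 5.2:** *For $k\ge2$, there are infinitely many $k$-dimensional families on $k\#(S^2\times S^3)$. Their metrics are pairwise non-isometric, and they lie in infinitely many components of the moduli space of Einstein metrics.*

**Proof:** For $q\ge2$ and distinct $\lambda_0,\dots,\lambda_k\in\mathbb C^*$, consider the hypersurface
$$X_\lambda:\quad z_0z_1=\prod_{i=0}^k\big(z_2^{\,q}-\lambda_iz_3^{\,q+1}\big).$$
When the $\lambda_i$ are the $(k+1)$-st roots of unity, the right side is $z_2^P-z_3^Q$, with $P=(k+1)q$ and $Q=(k+1)(q+1)$. By [CS] (see also [LST, Theorem 1.4]), the link is Sasakian-Einstein because $P<Q<2P$. It is diffeomorphic to $k\#(S^2\times S^3)$ because $\gcd(P,Q)=k+1$.

A maximal torus of automorphisms has rank two and acts on every $X_\lambda$. Van Coevering [vC] proved that Sasakian-Einstein structures persist under small deformations that are equivariant for a maximal torus. So all nearby $X_\lambda$ are Sasakian-Einstein, with the same Reeb field.

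The weights of $z_2$ and $z_3$ are proportional to $q+1$ and $q$, and $z_0,z_1$ have larger weight. So a graded isomorphism can only rescale $z_2$ and $z_3$. It also preserves the set of critical values of $(z_2,z_3):X_\lambda\to\mathbb C^2$. Hence the cone determines the set $\{\lambda_i\}$ up to a common factor, and fixing $\lambda_0=1$ leaves $k$ effective parameters.

A non-round Sasakian-Einstein metric in dimension five determines its Sasakian structure up to conjugation [BG]. So near a general $\lambda$ the metrics are pairwise non-isometric. Their volume, divided by that of the unit sphere, is
$$\frac{4(2q+1)^3}{27(k+1)q^2(q+1)^2}.$$
This is strictly decreasing in $q$, whereas volume is constant on each component of the moduli space of Einstein metrics with fixed Einstein constant. ∎

Theorem B follows from Propositions 5.1 and 5.2. Theorem A is the case $k=9$, where every structure is non-regular because a regular one has $b_2\le8$ [BG].

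## Bibliography

[Ber] R. Berman, *K-polystability of $\mathbb Q$-Fano varieties admitting Kähler-Einstein metrics*, Invent. Math. 203 (2016).

[BG] C. P. Boyer and K. Galicki, *Sasakian Geometry*, Oxford Univ. Press, 2008.

[BGN] C. P. Boyer, K. Galicki and M. Nakamaye, *Sasakian-Einstein structures on $9\#(S^2\times S^3)$*, Trans. Amer. Math. Soc. 354 (2002), 2983-2996.

[BMK] C. P. Boyer, L. Macarini and O. van Koert, *Brieskorn manifolds, positive Sasakian geometry, and contact topology*, arXiv:1506.08672.

[CS] T. Collins and G. Székelyhidi, *Sasaki-Einstein metrics and K-stability*, Geom. Topol. 23 (2019).

[Fu] K. Fujita, *A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties*, J. Reine Angew. Math. 751 (2019).

[Ko1] J. Kollár, *Einstein metrics on connected sums of $S^2\times S^3$*, J. Diff. Geom. 75 (2007).

[Ko2] J. Kollár, *Einstein metrics on five-dimensional Seifert bundles*, J. Geom. Anal. 15 (2005).

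[Li] C. Li, *K-semistability is equivariant volume minimization*, Duke Math. J. 166 (2017).

[LST] Y. Liu, T. Sano and L. Tasin, *Infinitely many families of Sasaki-Einstein metrics on spheres*, arXiv:2203.08468.

[LXZ] Y. Liu, C. Xu and Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. Math. 196 (2022).

[MSY] D. Martelli, J. Sparks and S.-T. Yau, *Sasaki-Einstein manifolds and volume minimisation*, Comm. Math. Phys. 280 (2008).

[NS] Y. Nitta and K. Sekiya, *Uniqueness of Sasaki-Einstein metrics*, Tohoku Math. J. 64 (2012).

[OW] P. Orlik and P. Wagreich, *Algebraic surfaces with $k^*$-action*, Acta Math. 138 (1977).

[PS] Yu. Prokhorov and V. Shokurov, *Towards the second main theorem on complements*, J. Algebraic Geom. 18 (2009).

[vC] C. van Coevering, *Stability of Sasaki-extremal metrics under complex deformations*, arXiv:1204.1630.
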